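\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Normalized solutions of arbitrary mass to mass supercritical
Schr\"odinger equations with bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We look for solutions with prescribed $L^2$ norm $\mu$ of
\[
-\Delta u+V(x)u+\lambda u=|u|^{q-2}u,\qquad u\in H^1(\R^N),\quad N\ge2,
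\]
where $V\in L^\infty(\R^N)$ and $2+\frac4N<q<2^*$. If $V$ is radial, we obtain
infinitely many radial solutions for every $\mu>0$. If $V$, radial or not, has a
local maximum in a weak sense, we obtain infinitely many positive solutions for
every $\mu>0$. For the radial potentials for which Carrillo and Jeanjean found
positive solutions of small mass, this leads to an exact criterion: positive
solutions exist for all masses if and only if $V$ is not a nondecreasing function
of $|x|$. The proofs use a max-min argument with an unbounded number of peaks and a
shooting method with two parameters.
\end{abstract}

{\small\noindent Key Words: Nonlinear Schr\"odinger equations; $L^2$-supercritical;
Normalized solutions; Multi-peak solutions; Nodal solutions.}

\section{Introduction}

Given $\mu>0$, we search for pairs $(\lambda,u)\in\R\times H^1(\R^N)$ such that
\begin{equation}\label{P}
-\Delta u+V(x)u+\lambda u=|u|^{q-2}u,\qquad \|u\|_{L^2(\R^N)}=\mu .
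\end{equation}
Throughout, $N\ge 2$ and $2+\frac4N<q<2^*$, with $2^*=\frac{2N}{N-2}$ for $N\ge3$
and $2^*=\infty$ for $N=2$. This range of $q$ is equivalent to
\[
\sigma:=\frac N2-\frac2{q-2}\in(0,1).
\]
Solutions of \eqref{P} describe standing waves of given mass. They are the critical
points of $\frac12\int(|\nabla u|^2+Vu^2)-\frac1q\int|u|^q$ on a sphere of $L^2$,
on which this energy is not bounded below.

For constant $V$ and any $\mu$, there is a positive solution \cite{Je97} and there
are infinitely many radial ones \cite{BdV}. Potentials vanishing at infinity were
treated in \cite{BMRV,MRV} by means of a Pohozaev identity. There $V$ has a sign,
and norms of $V$ and $|x|V$ must be small, in a sense which may depend on $\mu$;
see also \cite{BQZ}. For small $\mu$, solutions concentrating at a nondegenerate
critical point of $V$ are built in \cite{PPVV}.

Our starting point is the work of Carrillo and Jeanjean \cite{CJ}. Let
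$\lambda_1(V)$ be the bottom of the spectrum of $-\Delta+V$, and consider the
conditions
\begin{enumerate}
\item[(V0)] $V$ is radial;
\item[(V1)] $V\in L^\infty(\R^N)$;
\item[(V2)] $\lambda_1(V)$ is an eigenvalue.
\end{enumerate}
Under (V0)--(V2), it is shown in \cite{CJ} that, for $\mu$ below an explicit value
$\mu_0$, Problem \eqref{P} has two positive radial solutions, one of mountain pass
type and one local minimizer. He, Ikoma and Ji \cite{HIJ} then treated continuous
periodic potentials, where for \eqref{P} the mass is again required to be small.
The masses of action ground states are studied in \cite{AGS}. On bounded domains
and with $V=0$, the restriction on the mass has recently been removed by Soave
\cite{So} for balls and by Wang and Chang \cite{WC} in general. The solutions of
\cite{WC} change sign and have $\lambda\to-\infty$, a mechanism which relies on the
discreteness of the spectrum.

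The purpose of this paper is to remove the restriction on the mass in $\R^N$,
together with (V2) and, for positive solutions, (V0). Some condition on $V$ has to
remain: any solution satisfies $\int u^2\partial_1V=0$ when $V$ is Lipschitz, so
there is none for $V(x)=\arctan x_1$. We use the following one.
\begin{enumerate}
\item[(V3)] There is a bounded open set $\Omega\neq\emptyset$ such that
\[
\limsup_{h\to0^+}\ \sup_{x\in\partial\Omega}\ \frac1{|B(x,h)|}\int_{B(x,h)}V
\ <\ \esssup_\Omega V .
\]
\end{enumerate}
For continuous $V$ this reads $\max_{\partial\Omega}V<\sup_\Omega V$. Let $U$ be the
positive radial solution in $H^1(\R^N)$ of $-\Delta U+U=U^{q-1}$, let
$M:=\|U\|_2^2$, and let $\osc V:=\esssup V-\essinf V$.

\begin{theorem}\label{T1}
Assume (V1) and (V3), and let $\mu>0$ be arbitrary. For every sufficiently large
integer $k$, Problem \eqref{P} has a positive solution $(\lambda_k,u_k)$, with
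\[
\lambda_k=(1+o(1))\,\big(kM/\mu^2\big)^{1/\sigma}\qquad\text{as }k\to\infty .
\]
In particular there are infinitely many positive solutions. Moreover, there are
$x_1^k,\dots,x_k^k\in\Omega$ such that
$\sqrt{\lambda_k}\min_{i\ne j}|x_i^k-x_j^k|\to\infty$ and
$\big\|\lambda_k^{-1/(q-2)}u_k-\max_iU(\sqrt{\lambda_k}(\cdot-x_i^k))\big\|_\infty\to0$.
\end{theorem}

\begin{theorem}\label{T2}
There are positive constants $\kappa_n$, $n\ge0$, depending only on $n,N,q$, with
$\kappa_n\to\infty$ and with the following property. If (V0)--(V1) hold and
$\mu^2(\osc V)^\sigma<\kappa_n$, then \eqref{P} has a radial solution whose profile
has exactly $n$ zeros, and which is positive if $n=0$. In particular, under
(V0)--(V1), Problem \eqref{P} has infinitely many radial solutions for every $\mu>0$.
\end{theorem}

The next result says exactly when the bound on $\mu$ in \cite{CJ} can be dropped
for positive solutions. Monotonicity of $V$ is understood up to a null set.

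\begin{theorem}\label{T3}
Assume (V0)--(V1).
\begin{itemize}
\item[(i)] If $V$ is not a nondecreasing function of $|x|$, then \eqref{P} has
infinitely many positive solutions for every $\mu>0$.
\item[(ii)] If $V$ is a nondecreasing function of $|x|$ and (V2) holds, then there
is $\mu^*<\infty$ such that \eqref{P} has no positive solution, radial or not, for
$\mu>\mu^*$.
\end{itemize}
\end{theorem}

Finally, for potentials with a limit at infinity, no symmetry, sign or decay rate
is needed.

\begin{theorem}\label{T4}
There is $\kappa=\kappa(N,q)>0$ with the following property. Assume (V1) and that
$V(x)\to V_\infty$ as $|x|\to\infty$. Then \eqref{P} has a positive solution
whenever $\mu^2(\osc V)^\sigma<\kappa$. If $\esssup V>V_\infty$, it has infinitely
many for every $\mu>0$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} covers the potentials $V\ge0$, $V\not\equiv0$, vanishing at
infinity, without the bounds of \cite{BMRV}. It also covers the periodic potentials
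of \cite{HIJ} which have a strict local maximum. By Theorem \ref{T3} (ii), the
condition $\esssup V>V_\infty$ cannot be omitted from the last statement of
Theorem \ref{T4}.
\end{remark}

\begin{remark}
Unlike \cite{CJ}, we do not place our solutions at a mountain pass level, and we do
not compute $\kappa_n$ or $\kappa$. The solutions of Theorem \ref{T3} (i) are not
claimed to be radial. We also leave open whether a nonradial potential
$V\le V_\infty$ which fails (V3) admits a solution, possibly changing sign, for
every large mass.
\end{remark}

Let us describe the proofs. A peak of frequency $\lambda$ has squared $L^2$ norm
close to $M\lambda^{-\sigma}$, so a fixed mass requires about $\lambda^\sigma$ peaks.
Since $\sigma<1\le N/2$, they fit inside $\Omega$ and their total error is small in
$H^1$. The idea of sharing a given mass among many bumps appears in Ackermann and
Weth \cite{AW}, for periodic potentials and under a nondegeneracy condition; their
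application to pure powers has a small parameter in front of the Laplacian. Clusters
of a fixed number of peaks at a maximum of $V$ are due to Kang and Wei \cite{KW},
and reductions with an unbounded number of peaks to Lin, Ni and Wei \cite{LNW}, see
also \cite{AoW}. From Cerami, Passaseo and Solimini \cite{CPS} we borrow the scheme
of minimizing under local constraints, maximizing over the positions, and gluing by
pointwise maxima. Here we maximize over the frequency as well, which produces the
exact mass, and no regularity of $V$ is used.

For Theorem \ref{T2} we shoot in $u(0)$, as in \cite{MTW,So}, and simultaneously in
$\lambda$, stopping each trajectory when it has used up the mass. The number of
zeros plays the role which the Morse index has in \cite{CJ}. The first part of
Theorem \ref{T4} adapts the perturbation method of \cite{AB} to the mass constraint.

Section \ref{S2} collects the facts we need on $U$. Theorems \ref{T1} and \ref{T4}
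are proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section
\ref{S4}.

\medskip
{\bf Notations:} $\|\cdot\|$ is the norm of $H^1$, $\|\cdot\|_s$ is the norm of
$L^s$, $B_r=B(0,r)$ and $v_+=\max\{v,0\}$. Radial functions are identified with
their profiles. The positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{S2}

We use the following known properties of $U$, see \cite{GNN,Kw,We,AM}. It is smooth
and radially decreasing, and
\begin{equation}\label{decay}
U(y)\ge c(1+|y|)^{-\frac{N-1}2}e^{-|y|},\qquad U(y)+|\nabla U(y)|\le Ce^{-|y|}.
\end{equation}
The kernel of $\mathcal L:=-\Delta+1-(q-1)U^{q-2}$ is spanned by
$\partial_1U,\dots,\partial_NU$. Moreover
$\langle\mathcal L\varphi,\varphi\rangle\ge c\|\varphi\|^2$ whenever $\varphi$ is
$L^2$-orthogonal to $U^{q-1}$ and to all $U^{q-2}\partial_jU$.

For $t>0$ let $U_t(y):=t^{1/(q-2)}U(\sqrt t\,y)$. It solves
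$-\Delta U_t+tU_t=U_t^{q-1}$, and its action
$m(t):=(\frac12-\frac1q)\int U_t^q$ satisfies
\begin{equation}\label{mprime}
2m'(t)=\|U_t\|_2^2=Mt^{-\sigma}.
\end{equation}

Take a radial $\zeta\in C_c^\infty(B_{R_0})$, with $0\le\zeta\le1$ and $\zeta=1$ on
a large ball, and set
\[
Z_0:=\zeta U^{q-1},\qquad Z_j:=\zeta U^{q-2}\partial_jU\quad(1\le j\le N).
\]
These functions are mutually orthogonal in $L^2$, by parity. Also
$\alpha(t):=\int U_tZ_0>0$ and
\begin{equation}\label{matrix}
\int U_tZ_j=0,\qquad \int U_t\,\partial_lZ_j=-\gamma(t)\delta_{jl}
\quad(1\le j,l\le N),\qquad \gamma(t)>0 .
\end{equation}
The coercivity of $\mathcal L$ survives small $L^2$ perturbations of the
constraints and small $L^\infty$ perturbations of the coefficient. We may therefore
fix $\zeta$ and $\eta,\tau\in(0,\frac18)$ such that $(q-1)(3\eta)^{q-2}\le\frac14$
and, for $|t-1|\le\tau$,
\begin{equation}\label{coer1}
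\int|\nabla\varphi|^2+\big(t-\eta-(q-1)(U_t+2\eta)^{q-2}\big)\varphi^2
\ge c\|\varphi\|^2\quad\text{if }\int\varphi Z_j=0\text{ for }0\le j\le N .
\end{equation}
Let $\beta:=1+\sigma\in(2\sigma,2)$. Decreasing $\tau$, we also assume that
\begin{equation}\label{beta}
2\sigma<\beta\sqrt{1-\tau},\qquad\beta\sqrt{1+\tau}<2 .
\end{equation}

\section{Proof of Theorem \ref{T1} and of Theorem \ref{T4}}\label{S3}

Fix $\mu>0$. Given $k$, define $\eps>0$, $W$ and $I_t$ by
\[
kM\eps^{2\sigma}=\mu^2,\qquad W(y):=\eps^2V(\eps y),\qquad
I_t(v):=\frac12\int\big(|\nabla v|^2+(t+W)v^2\big)-\frac1q\int v_+^q .
\]
If $t>\|W\|_\infty$, a nontrivial critical point $v$ of $I_t$ is positive by the
maximum principle. If in addition $\|v\|_2^2=kM$, then
\begin{equation}\label{back}
u(x)=\eps^{-2/(q-2)}v(x/\eps),\qquad\lambda=t\eps^{-2}
\end{equation}
solves \eqref{P}. Until the end of the proof of Theorem \ref{T1}, $k$ is large, so
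that $\eps$ is small, and $|t-1|\le\tau$. We set
\[
D:=\beta\log(1/\eps),\qquad L:=\log^2(1/\eps).
\]
A \emph{configuration} is a list $A=\{(P_i,s_i)\}$ of at most $k$ elements of
$\R^N\times\R$ such that
\[
|P_i-P_j|\ge D\quad(i\ne j),\qquad |s_i|\le\eps^{\beta/2}.
\]
All constants and all $o(1)$ below are uniform in $t$ and $A$, and the constants do
not depend on $k$. For $A\neq\emptyset$ put $Z_{ij}:=Z_j(\cdot-P_i)$,
$\overline U_A:=\max_iU_t(\cdot-P_i)$ and
\begin{align*}
X_A&:=\Big\{\varphi\in H^1:\ \int\varphi Z_{ij}=0\ \text{ for all }i\text{ and }0\le j\le N\Big\},\\
\K(t,A)&:=\Big\{v\in H^1:\ v\le\overline U_A+2\eta,\ \
\int vZ_{ij}=(1+s_i)\alpha(t)\delta_{j0}\ \text{ for all }i\text{ and }0\le j\le N\Big\}.
\end{align*}
Finally let $F(t,A):=\inf_{\K(t,A)}I_t$ and $F(t,\emptyset):=0$.

\begin{lemma}\label{Lconv}
For all $\varphi\in X_A$,
\[
\int|\nabla\varphi|^2+\big(t+W-(q-1)(\overline U_A+2\eta)^{q-2}\big)\varphi^2
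\ge c\|\varphi\|^2 .
\]
In particular $I_t$ is uniformly convex on the convex set $\K(t,A)$.
\end{lemma}

\begin{proof}
Call $Q(\varphi)$ the left-hand side. Take smooth functions with
$\chi_0^2+\sum_{i\ge1}\chi_i^2=1$ and $\sum_{i\ge0}|\nabla\chi_i|^2\le CD^{-2}$,
such that $\chi_i=1$ on $B(P_i,D/4)$ and $\chi_i=0$ outside $B(P_i,D/2)$ for
$i\ge1$. Then
\[
Q(\varphi)=\sum_{i\ge0}Q(\chi_i\varphi)-\int\varphi^2\sum_{i\ge0}|\nabla\chi_i|^2 .
\]
For $i\ge1$ we have $\overline U_A=U_t(\cdot-P_i)$ on the support of $\chi_i$, and
$\chi_i\varphi$ is orthogonal to every $Z_{ij}$. So
$Q(\chi_i\varphi)\ge c\|\chi_i\varphi\|^2$ by \eqref{coer1}. The same holds for
$i=0$, because $\overline U_A\le\eta$ on the support of $\chi_0$. Since
$\sum\|\chi_i\varphi\|^2\ge\|\varphi\|^2$ and $D\to\infty$, the lemma follows.
\end{proof}

\begin{lemma}\label{Lred}
The infimum $F(t,A)$ is attained at a unique $v_A$. It satisfies
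\begin{equation}\label{mult}
\|v_A-\overline U_A\|_\infty=o(1),\qquad
-\Delta v_A+(t+W)v_A-(v_A)_+^{q-1}=\sum_{i,j}c_{ij}Z_{ij}
\end{equation}
for some $c_{ij}\in\R$. Near each $(t,A)$, $F$ is the restriction of a $C^1$
function of $t$, the $P_i$ and the $s_i$. If the gradient of this function with
respect to all $P_i$ and $s_i$ vanishes, then $I_t'(v_A)=0$ and
$\partial_tF=\frac12\|v_A\|_2^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: an approximate solution.} Let $0\le\chi\le1$ be equal to $1$ on
$B_{D/2-1}$ and supported in $B_{D/2}$, with $\|\chi\|_{C^2}\le C$. Set
\[
w:=\sum_i(1+s_i)(\chi U_t)(\cdot-P_i),\qquad f:=-\Delta w+(t+W)w-w^{q-1}.
\]
The summands have disjoint supports, $w\in\K(t,A)$ and
$\|w-\overline U_A\|_\infty=o(1)$. By \eqref{decay}, for $|y|\le D/2$,
\[
|f(P_i+y)|\le C\big(|s_i|+\eps^2+\mathbf 1_{\{|y|\ge D/2-1\}}\big)e^{-\sqrt t|y|}.
\]
Hence $\|f\|_\infty=o(1)$. Since $k=C\eps^{-2\sigma}$, \eqref{beta} gives
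\[
\|f\|_2^2\le Ck\big(\eps^\beta+\eps^4+D^{N-1}\eps^{\beta\sqrt t}\big)=o(1).
\]

\emph{Step 2: the minimizer.} Where $w+\varphi>\overline U_A+2\eta$ we have
$\varphi\ge\eta$, and thus $(w+\varphi)^{q-2}\le C\varphi^{q-2}$. By Lemma
\ref{Lconv} and the inequalities of H\"older and Sobolev,
\[
I_t''(w+\varphi)[\psi,\psi]\ge\big(c-C\|\varphi\|^{q-2}\big)\|\psi\|^2
\qquad\text{for }\psi\in X_A .
\]
So $I_t$ is uniformly convex on $w+\{\varphi\in X_A:\|\varphi\|\le r_0\}$ for a
fixed $r_0>0$. Its minimizer $v=w+\varphi$ on this set satisfies
$\|\varphi\|\le C\|f\|_2=o(1)$, and it is therefore an interior point. Thus
$I_t'(v)$ vanishes on $X_A$, which gives the equation in \eqref{mult}. Testing with
$Z_{ij}$ yields $|c_{ij}|\le C(\|f\|_2+\|\varphi\|)=o(1)$. Subtracting the equation
of $w$, we get
\[
|\Delta\varphi|\le C(|\varphi|+|\varphi|^{q-1})+o(1)\qquad\text{a.e. in }\R^N .
\]
As $q<2^*$ and $\|\varphi\|=o(1)$, the usual $L^p$ bootstrap on unit balls gives
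$\|\varphi\|_\infty=o(1)$. In particular $v\in\K(t,A)$. Since $I_t'(v)$ vanishes on
$X_A$, Lemma \ref{Lconv} shows that $v$ is the unique minimizer on $\K(t,A)$.

\emph{Step 3: dependence on the parameters.} The equation in \eqref{mult} and the
integral constraints form a $C^1$ system in $(v,c_{ij},t,P_i,s_i)$. Its derivative
in $(v,c_{ij})$ is invertible, because $I_t''(v)$ is coercive on $X_A$. The implicit
function theorem gives a local $C^1$ branch of solutions. At nearby configurations
the branch stays within $r_0$ of the corresponding $w$, so it coincides with the
minimizer of Step 2. Differentiating $I_t(v)$ and the constraints, we find
\[
\partial_{s_i}F=c_{i0}\alpha(t),\quad
\partial_{(P_i)_l}F=\sum_{j=0}^Nc_{ij}\int v\,(\partial_lZ_j)(\cdot-P_i),\quad
\partial_tF=\tfrac12\|v\|_2^2+\alpha'(t)\sum_i(1+s_i)c_{i0}.
\]
If the first two families vanish, then $c_{i0}=0$. Next $c_{i1}=\dots=c_{iN}=0$,
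since by \eqref{matrix} and \eqref{mult} the remaining $N\times N$ matrix is
$-\gamma(t)\mathrm{Id}+o(1)$.
\end{proof}

We now compare different configurations. Let $\rho_h(x):=M^{-1}h^{-N}U(x/h)^2$ and
$V_h:=V*\rho_h$, and set
\[
\Phi(t,P):=\frac12\int W\,U_t(\cdot-P)^2=\frac12\eps^2Mt^{-\sigma}\,V_{\eps/\sqrt t}(\eps P).
\]
Note that $|\Phi|\le C\eps^2$.

\begin{lemma}\label{Lup}
\begin{itemize}
\item[(i)] If $A$ is the disjoint union of $A'$ and $A''$, then
$F(t,A)\le F(t,A')+F(t,A'')$.
\item[(ii)] $F(t,\{(P,s)\})\le m(t)+\Phi(t,P)-cs^2+C\eps^4$.
\item[(iii)] If $A$ has two elements and $|P_1-P_2|=D$, then
$F(t,A)\le2m(t)+C\eps^2-cD^{1-N}\eps^{\beta\sqrt t}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two elementary facts, the second of which follows from the choice of $\eta$:
\begin{equation}\label{lattice}
I_t(\max\{f,g\})+I_t(\min\{f,g\})=I_t(f)+I_t(g),\qquad
I_t(f)\ge\tfrac14\|f\|^2\ \text{ if }f\le\eta .
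\end{equation}
(i) By \eqref{mult}, $v_{A'}>v_{A''}$ on $B(P_i,R_0)$ when $P_i$ belongs to $A'$,
and the reverse inequality holds when $P_i$ belongs to $A''$. Hence
$\max\{v_{A'},v_{A''}\}\in\K(t,A)$. Moreover
$\min\{v_{A'},v_{A''}\}\le U_t(D/2)+o(1)\le\eta$, and \eqref{lattice} applies.

(ii) The function $\psi=(1+s)U_t(\cdot-P)$ belongs to $\K(t,\{(P,s)\})$, and
\[
I_t(\psi)=\Big(\frac{(1+s)^2}2-\frac{(1+s)^q}q\Big)\int U_t^q+(1+s)^2\Phi(t,P)
\le m(t)-cs^2+\Phi(t,P)+C\eps^2|s| .
\]
We conclude by Young's inequality.

(iii) Let $\psi_i=(1+s_i)U_t(\cdot-P_i)$. Then $\max\{\psi_1,\psi_2\}\in\K(t,A)$ and
$\min\{\psi_1,\psi_2\}\le\eta$. On the unit ball centred at $(P_1+P_2)/2$,
\eqref{decay} gives $\min\{\psi_1,\psi_2\}^2\ge cD^{1-N}e^{-\sqrt tD}$. Now use
\eqref{lattice} and the computation in (ii).
\end{proof}

\begin{lemma}\label{Ladd}
If $A$ has fewer than $k$ elements and $|z-P_i|\ge3L$ for all $i$, then
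\[
F(t,A\cup\{(z,0)\})\ge F(t,A)+m(t)+\Phi(t,z)-C\eps^4 .
\]
\end{lemma}

\begin{proof}
Let $\psi=U_t(\cdot-z)$, so that $I_t'(\psi)=W\psi$. By Lemma \ref{Lconv}, every
$f\in\K(t,\{(z,0)\})$ satisfies
\begin{equation}\label{one}
I_t(f)\ge I_t(\psi)-C\eps^2\|f-\psi\|+c\|f-\psi\|^2\ge m(t)+\Phi(t,z)-C\eps^4 .
\end{equation}
This settles the case $A=\emptyset$. Otherwise let $v=v_{A\cup\{(z,0)\}}$. On the
shell $\{L/2\le|y-z|\le5L/2\}$, \eqref{mult} shows that $v=o(1)$ and that
$-\Delta v+bv=0$ with $\frac12\le b\le2$. On balls $B(y_0,L/4)$ contained in this
shell, compare $\pm v$ with multiples of the supersolution
$\sum_j\cosh\frac{(y-y_0)_j}2$. Together with interior estimates, this gives
\[
|v|+|\nabla v|\le Ce^{-cL}\qquad\text{on }S:=\{L\le|y-z|\le2L\}.
\]
Let $0\le\chi\le1$ be equal to $1$ on $B(z,L)$ and to $0$ outside $B(z,2L)$, with
$|\nabla\chi|\le1$. By \eqref{mult}, $\chi v\in\K(t,\{(z,0)\})$ and
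$(1-\chi)v\in\K(t,A)$. The difference $I_t(v)-I_t(\chi v)-I_t((1-\chi)v)$ is an
integral over $S$, of size at most $CL^Ne^{-cL}\le\eps^4$. The lemma now follows
from \eqref{one} with $f=\chi v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Being radially decreasing and of integral one, $\rho_1$ is an average of normalized
indicator functions of centred balls. So (V3) and Fatou's lemma provide numbers
$b_0<b_1<\esssup_\Omega V$ such that
\begin{equation}\label{bdry}
V_h\le b_0\quad\text{on }\partial\Omega\qquad\text{for all small }h .
\end{equation}
Since $V_h\to V$ in $L^1(\Omega)$, the set $\{x\in\Omega:V_h(x)>b_1\}$ has measure
at least $c$ for small $h$. It cannot be covered by $k$ balls of radius $3\eps L$,
because $k(\eps L)^N=C\eps^{N-2\sigma}L^N\to0$. By Lemma \ref{Ladd}, for every $t$
and every configuration $A'$ with fewer than $k$ elements, there is thus
$z\in\eps^{-1}\Omega$ such that $A'\cup\{(z,0)\}$ is a configuration and
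\begin{equation}\label{room}
F(t,A'\cup\{(z,0)\})\ge F(t,A')+m(t)+\tfrac12\eps^2Mt^{-\sigma}b_1-C\eps^4 .
\end{equation}

Let $\mathcal C$ be the set of all $(t,A)$ such that $|t-1|\le\tau$ and $A$ is a
configuration with exactly $k$ elements, all $P_i$ lying in
$\eps^{-1}\overline\Omega$. It is compact, and nonempty by \eqref{room}. Let $(t,A)$
maximize on $\mathcal C$ the continuous function
\[
G(t,A):=F(t,A)-\tfrac12kMt .
\]
We show that $(t,A)$ is an interior point of $\mathcal C$.

\emph{Step 1: the frequency.} Lemma \ref{Lup} (i)--(ii) gives
$F(t,A)\le k(m(t)+C\eps^2)$. Applying \eqref{room} $k$ times with frequency $1$
gives $\max G\ge k(m(1)-M/2-C\eps^2)$. Therefore
\[
m(t)-Mt/2\ge m(1)-M/2-C\eps^2 .
\]
By \eqref{mprime}, the left-hand side is uniformly concave with its maximum at
$t=1$. Hence $|t-1|\le C\eps<\tau$.

\emph{Step 2: the positions and amplitudes.} Let $A''\subset A$ have
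$\ell\in\{1,2\}$ elements, and let $A'=A\setminus A''$. Add $\ell$ new elements to
$A'$ by \eqref{room}. The resulting value of $F(t,\cdot)$ does not exceed $F(t,A)$,
which is at most $F(t,A')+F(t,A'')$ by Lemma \ref{Lup} (i). Consequently
\begin{equation}\label{key}
F(t,A'')\ge\ell\Big(m(t)+\tfrac12\eps^2Mt^{-\sigma}b_1-C\eps^4\Big).
\end{equation}
This rules out each remaining part of the boundary of $\mathcal C$.
\begin{itemize}
\item If $\eps P_i\in\partial\Omega$, then Lemma \ref{Lup} (ii) and \eqref{bdry}
contradict \eqref{key} for $A''=\{(P_i,s_i)\}$, since $b_0<b_1$.
\item If $|s_i|=\eps^{\beta/2}$, then Lemma \ref{Lup} (ii) contradicts \eqref{key},
since $\beta<2$.
\item If $|P_i-P_j|=D$, then Lemma \ref{Lup} (iii) contradicts \eqref{key} for the
corresponding pair, since $\beta\sqrt t<2$.
\end{itemize}

Thus the gradient of $G$ vanishes at $(t,A)$. By Lemma \ref{Lred}, $I_t'(v_A)=0$ and
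$\|v_A\|_2^2=kM$. So \eqref{back} defines a positive solution of \eqref{P}, with
$\lambda=t(kM/\mu^2)^{1/\sigma}$ and $t\to1$. Its description follows from
\eqref{mult}, with $x_i^k=\eps P_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $\esssup V>V_\infty$, then (V3) holds with $\Omega$ a large ball, and Theorem
\ref{T1} applies. For the first statement we may assume $V_\infty=0$. Take $k=1$ in
the definition of $\eps$ and $W$, so that
$\|W\|_\infty\le(\mu^2/M)^{1/\sigma}\osc V$. For $z\in\R^N$ consider the following
system in $(v,t,c_1,\dots,c_N)$:
\[
I_t'(v)=\sum_{j=1}^Nc_jZ_j(\cdot-z),\qquad
\int vZ_j(\cdot-z)=0\quad(1\le j\le N),\qquad\|v\|_2^2=M .
\]
When $W=0$ it is solved by $(U(\cdot-z),1,0)$, and the linearization there is
Fredholm of index $0$. It is also injective. Indeed, take $z=0$ and suppose that
$\mathcal L\varphi+\dot tU=\sum\dot c_jZ_j$, with $\varphi$ orthogonal to
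$U,Z_1,\dots,Z_N$. Testing with $\partial_lU$ gives $\dot c_l=0$. Then
$\varphi-\dot t\,\partial_tU_t|_{t=1}\in\ker\mathcal L$. Integrating against $U$ and
using \eqref{mprime} gives $\dot t=0$. Finally $\varphi=0$ by \eqref{matrix}.

By the implicit function theorem and translation invariance, if $\|W\|_\infty$ is
below a constant depending only on $N$ and $q$, the system has for each $z$ a
locally unique solution $(v_z,t_z,c_z)$. It is of class $C^1$ in $z$, and
\[
\|v_z-U(\cdot-z)\|+|t_z-1|\le C\|W\,U(\cdot-z)\|_2 .
\]
The right-hand side tends to $0$ as $|z|\to\infty$. Hence the $C^1$ function
$\Gamma(z):=I_{t_z}(v_z)-Mt_z/2$ has a limit at infinity, and so it has a critical
point. Differentiating the constraints gives
$\partial_l\Gamma=\sum_jc_j\int v_z(\partial_lZ_j)(\cdot-z)$. By \eqref{matrix},
$c_z=0$ at the critical point, provided $\|W\|_\infty$ is small enough. We conclude
by \eqref{back}.
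\end{proof}

\section{A radial analysis and proof of Theorems \ref{T2} and \ref{T3}}\label{S4}

We consider the equation
\begin{equation}\label{ode}
v''+\frac{N-1}rv'+|v|^{q-2}v=b(r)v,\qquad v'(0)=0,
\end{equation}
where $b$ is measurable and $|b|\le2$. The quantities $\E:=\frac12v'^2+\frac1q|v|^q$
and $\mathcal P:=r^N\E+\frac{N-2}2r^{N-1}vv'$ satisfy
\begin{align}
\E'&=-\frac{N-1}rv'^2+bvv',\label{en}\\
\mathcal P'&=\Big(\frac Nq-\frac{N-2}2\Big)r^{N-1}|v|^q
+b\,r^{N-1}\Big(rvv'+\frac{N-2}2v^2\Big).\label{po}
\end{align}
Note that $\frac Nq>\frac{N-2}2$. By \eqref{en}, $\E'\le C(1+\E)$, so solutions are
global. They depend continuously on the data, and the zeros of a nontrivial solution
are simple. We call a nontrivial solution \emph{$n$-nodal on $B_T$} if it has exactly
$n$ zeros in $(0,T)$, and if $v(T)=0$ when $T<\infty$, or $v\in H^1(\R^N)$ when
$T=\infty$. Its norms are then taken over $B_T$.

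We recall a classical fact: \emph{if $b=0$, every nontrivial solution has infinitely
many zeros.} Indeed, suppose that $v>0$ for large $r$. Then $r^{N-1}v'$ decreases
and is eventually negative, and integration over $(r/2,r)$ gives
$-v'\ge crv^{q-1}$. Hence $v\le Cr^{-2/(q-2)}$, and by the mean value theorem
$|v'(r_j)|\le Cr_j^{-q/(q-2)}$ along some $r_j\to\infty$. So
$\mathcal P(r_j)=O(r_j^{2\sigma-2})\to0$. This is impossible, because
$\mathcal P(0)=0$ and $\mathcal P$ is strictly increasing.

\begin{lemma}\label{Lsup}
If $v$ is $n$-nodal on $B_T$ and $T\ge1$, then
$\|v\|_\infty+\|v'\|_\infty\le C(n,N,q)$.
\end{lemma}

\begin{proof}
Suppose that $a_j:=\|v_j\|_\infty=|v_j(r_j)|\to\infty$, and let
$h_j=a_j^{-(q-2)/2}$. Pass to a subsequence. If $r_j/h_j$ is bounded, then
$v_j(h_j\,\cdot)/a_j$ converges in $C^1_{\rm loc}([0,\infty))$ to a nontrivial
solution of \eqref{ode} with $b=0$. If $r_j/h_j\to\infty$, then
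$v_j(r_j+h_j\,\cdot)/a_j$ converges in $C^1_{\rm loc}((-\infty,0])$ to a nontrivial
solution of $z''+|z|^{q-2}z=0$. Both limits change sign infinitely often, which is a
contradiction. The bound on $v'$ follows from the equation on intervals of length
one.
\end{proof}

\begin{lemma}\label{Lkappa}
Let $\kappa_n$ be the infimum of $\|v\|_2^2$ over all $n$-nodal solutions with
$1\le T<\infty$ and $1\le b\le2$. Then $\kappa_n>0$ and $\kappa_n\to\infty$.
\end{lemma}

\begin{proof}
On each nodal domain $\omega$ we have
$\|v\|_{H^1(\omega)}^2\le\int_\omega|v|^q\le C\|v\|_{H^1(\omega)}^q$. Hence
\begin{equation}\label{count}
\|v\|_q^q\ge c(n+1),
\end{equation}
and Lemma \ref{Lsup} gives $\kappa_n>0$. It remains to show that $\|v\|_2^2\le K$
implies $\|v\|_q\le C(K)$, whatever $n$ is.

Let $r_0\in[\frac12,T]$ and $J=[r_0-\frac14,r_0]$, and suppose that $h:=\E(r_0)$ is
large. By \eqref{en}, $|\E'|\le C(1+\E)$ on $J$, so $ch\le\E\le Ch$ there.
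Multiplying \eqref{ode} by $v$ gives
$\int_Jv'^2dr\le\int_J|v|^qdr+Ch^{\frac12+\frac1q}$. Therefore
\[
ch\le\int_J|v|^qdr\le Ch^{1-\frac2q}\int_Jv^2dr\le CKh^{1-\frac2q}.
\]
Thus $\E\le C(K)$ on $[\frac12,T]$. This bounds $v(1)$, $v'(1)$ and
$\int_{B_T\setminus B_1}|v|^q$. Integrating \eqref{po} over $(0,1)$, and testing the
equation with $v$ on $B_1$, we get
\[
\int_{B_1}|v|^q\le C(K)\big(1+\|\nabla v\|_{L^2(B_1)}\big),\qquad
\|\nabla v\|_{L^2(B_1)}^2\le\int_{B_1}|v|^q+C(K).
\]
So $\int_{B_1}|v|^q\le C(K)$ as well.
\end{proof}

The next lemma excludes concentration on spheres. We set $d:=2^{-1/(q-2)}$ and note
two properties of an $n$-nodal solution with $b\ge1$. First, $\max|v|>1$ on each
nodal domain, as one sees by testing with $v$. Second, comparison with the
supersolution $e^{-r/2}$ of $-\Delta+\frac12$ shows that
\begin{equation}\label{tail}
|v|\le d\ \text{ on }[\rho,T)\quad\Longrightarrow\quad
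|v(r)|\le d\,e^{-(r-\rho)/2}\ \text{ on }[\rho,T).
\end{equation}

\begin{lemma}\label{Lring}
For each $n$ there are $\delta_n\in(0,1)$ and $K_n>0$ with the following property.
Let $v$ be $n$-nodal on $B_T$, $0<T\le\infty$, with $1\le b\le1+\delta$ and
$\delta\le\delta_n$. If either $\delta\|v\|_2^2\le\delta_n$, or $vv'\le0$ on
$(0,T)$, then $\|v\|_2^2\le K_n$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence, whose index we omit, with $\delta\to0$ and
$\|v\|_2\to\infty$, and such that $\delta\|v\|_2^2\to0$ or $vv'\le0$. If $T\le1$,
Lemma \ref{Lsup} applied to $T^{2/(q-2)}v(T\,\cdot)$ gives
$\|v\|_2^2\le CT^{2\sigma}\le C$. So $T>1$, the functions $v$ and $v'$ are uniformly
bounded, and $\|\nabla v\|_2^2\le\|v\|_q^q\le C\|v\|_2^2$. Let $\rho$ be the largest
radius in $(0,T)$ at which $|v|=d$. By \eqref{tail}, $\|v\|_2^2\le C(1+\rho)^N$, so
$\rho\to\infty$.

The function $H:=\E-\frac12v^2$ satisfies $H(T)\ge0$, with $H(T)$ understood as the
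limit $0$ if $T=\infty$. By \eqref{en}, for $r\in[\rho/2,\rho]$,
\[
H(r)\ge\int_\rho^T\frac{N-1}sv'^2\,ds-\int_r^T(b-1)vv'\,ds .
\]
By \eqref{tail}, $|v|$ falls from $d$ to at most $d/e$ between $\rho$ and
$\min\{\rho+2,T\}$. So the first integral is at least $c/\rho$. The second one is
nonpositive if $vv'\le0$. In the other case it is at most
$C\delta\rho^{1-N}\|v\|_2\|\nabla v\|_2=o(1/\rho)$, because $N\ge2$. Hence
\[
H\ge c/\rho\qquad\text{on }[\rho/2,\rho].
\]
There is an open interval $J\subset[\rho/2,\rho]$ of length at least $\rho/(2n+2)$
on which $v$ does not vanish, say $v>0$. Fix $v_1$ with $1<v_1^{q-2}<q/2$. On $J$,
\[
v'^2\ge2H\ge c/\rho\quad\text{where }v\le v_1,\qquad
v''\le-c\quad\text{a.e. where }v\ge v_1 .
\]
The second inequality comes from \eqref{ode}, since $\delta\to0$, $\rho\to\infty$
and $v'$ is bounded. It follows that $v$ has no local minimum in $J$. So
$J\cap\{v\ge v_1\}$ is an interval, and its length is at most
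$C\|v'\|_\infty\le C$. The rest of $J$ consists of at most two intervals, each of
length at most $C\sqrt\rho$. Thus $\rho\le C(1+\sqrt\rho)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\kappa_n$ be as in Lemma \ref{Lkappa}. Choose $\omega>0$ with $\omega\ge\osc V$
and $\mu^2\omega^\sigma<\kappa_n$. After adding a constant to $V$ and replacing $u$
by $\omega^{-1/(q-2)}u(\cdot/\sqrt\omega)$, we may assume that $0\le V\le1$ and
$\mu^2<\kappa_n$.

For $\lambda\ge1$ and $a>0$, let $u=u_{\lambda,a}$ be the radial solution of the
differential equation in \eqref{P} with $u(0)=a$. The function
\begin{equation}\label{resc}
v=\lambda^{-1/(q-2)}u(\cdot/\sqrt\lambda)
\end{equation}
solves \eqref{ode} with $1\le b\le1+1/\lambda$, and squared $L^2$ norms on
corresponding balls are multiplied by $\lambda^\sigma$. Since $0<\sigma<1$, we can
fix $\Lambda>1$ such that $1/\Lambda\le\delta_n$,
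$\Lambda^{\sigma-1}\mu^2\le\delta_n$ and $\Lambda^\sigma\mu^2>K_n$. Write
$\mathcal M(r):=\int_{B_r}u^2$. Lemmas \ref{Lkappa} and \ref{Lring} give:
\begin{itemize}
\item[(a)] if $\lambda=1$ and $u$ is $n$-nodal on $B_T$ with $1\le T<\infty$, then
$\mathcal M(T)>\mu^2$;
\item[(b)] if $\lambda=\Lambda$ and $u$ is $n$-nodal on $B_T$, then
$\mathcal M(T)\ne\mu^2$.
\end{itemize}

\emph{Step 1: a solution on each ball $B_R$, $R\ge1$.} Let $\theta(r)$ be the
continuous polar angle of $(u(r),-u'(r))$ with $\theta(0)=0$. It crosses the levels
$\frac\pi2+\pi\mathbb Z$ only upwards. So $\theta(r)=(n+\frac12)\pi$ exactly when
$r$ is the $(n+1)$-th zero of $u$. Define
\[
T:=\max\{r\le R:\mathcal M(r)\le\mu^2\},\qquad
f:=\theta(T)-(n+\tfrac12)\pi,\qquad g:=\mathcal M(T)-\mu^2+R-T .
\]
As $\mathcal M$ is strictly increasing, these are continuous functions of
$(\lambda,a)$. If $g\le0$, then $T=R$ and $\mathcal M(T)\le\mu^2$. If $g\ge0$, then
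$\mathcal M(T)=\mu^2$.

We work on a rectangle $[1,\Lambda]\times[a_1,a_2]$. For $a=a_1$ small, $|u|<1$ on
$[0,R]$, so $u$ is positive and increasing there, and $f<0$. As $a\to\infty$, the
function $a^{-1}u(a^{-(q-2)/2}\,\cdot)$ converges in $C^1_{\rm loc}$, uniformly in
$\lambda\in[1,\Lambda]$, to a nontrivial solution of \eqref{ode} with $b=0$. So $u$
has $n+2$ zeros in a ball of radius $O(a^{-(q-2)/2})$, on which
$\mathcal M=O(a^{2-N(q-2)/2})\to0$. Hence $f>0$ for $a=a_2$ large.

By (a), $g>0$ on $\{\lambda=1,\ f=0\}$. By (b), $g<0$ on
$\{\lambda=\Lambda,\ f=0\}$. By compactness, for $K$ large the function
$g+K(1+\Lambda-2\lambda)|f|$ is positive on the side $\lambda=1$ and negative on the
side $\lambda=\Lambda$. The Poincar\'e--Miranda theorem provides a common zero of
this function and $f$. There $f=g=0$. We have obtained $\lambda_R\in[1,\Lambda]$ and
a solution $u_R$ which is $n$-nodal on $B_R$, with $\int_{B_R}u_R^2=\mu^2$.

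\emph{Step 2: the limit $R\to\infty$.} Extend $u_R$ by zero outside $B_R$. By Lemma
\ref{Lsup}, $u_R$ and $u_R'$ are uniformly bounded, and so $u_R$ is bounded in
$H^1$. The radial estimate $|u(r)|\le Cr^{-(N-1)/2}\|u\|$ of \cite{St} gives $r_0$,
independent of $R$, such that $|u_R|\le d$ for $r\ge r_0$. As in \eqref{tail}, the
$u_R$ decay exponentially, uniformly in $R$. Along a subsequence they therefore
converge, in $C^1_{\rm loc}$ and in $L^2$, to a solution $u$ of \eqref{P} with
$u(0)>0$. The last nodal domain of $u_R$ contains a point where $|u_R|>1$, so the
$n$ interior zeros of $u_R$ lie in $(0,r_0)$. Since the zeros of $u$ are simple, $u$
has exactly $n$ zeros.

Finally, for given $\mu$ and $V$, the condition $\mu^2(\osc V)^\sigma<\kappa_n$
holds for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The profile of $V$ has Lebesgue points $0<r_1<r_2$ with $V(r_1)>V(r_2)$. For
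$|x|=r_2$, the averages of $V$ over $B(x,h)$ do not depend on $x$ and tend to
$V(r_2)$. Moreover $\esssup_{B_{r_2}}V\ge V(r_1)$. So (V3) holds with
$\Omega=B_{r_2}$, and Theorem \ref{T1} applies.

(ii) We may assume $0\le V\le\omega$. By (V2), $V$ is not constant, and
$\lambda_1=\lambda_1(V)\in[0,\omega]$ has a positive radial eigenfunction $\phi$.
Let $(\lambda,u)$ be a positive solution, of any mass. Testing with $\phi$ gives
\begin{equation}\label{test}
\int(\lambda+\lambda_1-u^{q-2})u\phi=0 .
\end{equation}
Hence $\lambda>-\lambda_1$, and $-\Delta+V+\lambda$ is coercive on $H^1(\R^N)$.

\emph{Step 1: $u$ is radial and nonincreasing.} We use the moving planes of
\cite{GNN}, in integral form because $V$ may be discontinuous. For $s>0$ and
$x_1>s$, let $x^s$ be the reflection of $x$ in $\{x_1=s\}$, and let
$u_s(x)=u(x^s)$ and $w_s=(u-u_s)_+$. We have $V(x)\ge V(x^s)$ and
\[
(-\Delta+V+\lambda)(u-u_s)=u^{q-1}-u_s^{q-1}-\big(V(x)-V(x^s)\big)u_s .
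\]
Testing with $w_s$ gives $\|w_s\|^2\le C\|u\|_{L^q(\{w_s>0\})}^{q-2}\|w_s\|^2$. So
$w_s=0$ as soon as $\|u\|_{L^q(\{w_s>0\})}$ is small, and in particular for large
$s$. The set of $s>0$ with $w_s=0$ is closed in $(0,\infty)$. It is also open.
Indeed, let $w_s=0$. If $u_s\equiv u$, then $V$ is symmetric about both $\{x_1=0\}$
and $\{x_1=s\}$, hence periodic in $x_1$. Having a limit at infinity, $V$ would be
constant. So $u<u_s$ by the strong maximum principle, and by dominated convergence
$\|u\|_{L^q(\{w_{s'}>0\})}\to0$ as $s'\to s$. Thus $w_s=0$ for all $s>0$. The
direction $x_1$ being arbitrary, the claim follows.

\emph{Step 2: large $\lambda$.} If $\lambda\ge\Lambda:=\omega/\delta_0$, the function
\eqref{resc} is $0$-nodal on $\R^N$, with $1\le b\le1+\delta_0$ and $vv'\le0$. Lemma
\ref{Lring} gives $\|u\|_2^2\le K_0\lambda^{-\sigma}\le K_0\Lambda^{-\sigma}$.

\emph{Step 3: bounded $\lambda$.} If $-\lambda_1<\lambda<\Lambda$, Lemma \ref{Lsup}
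applied to $\Lambda^{-1/(q-2)}u(\cdot/\sqrt\Lambda)$ gives
$u(0)\le C\Lambda^{1/(q-2)}$. Furthermore,
\[
r^{N-1}(u'\phi-u\phi')(r)=\int_0^r(\lambda+\lambda_1-u^{q-2})u\phi\,s^{N-1}ds\le0,
\]
because the factor $\lambda+\lambda_1-u^{q-2}$ is nondecreasing and the integral
over $(0,\infty)$ vanishes by \eqref{test}. So $u/\phi$ is nonincreasing, and
$\|u\|_2\le u(0)\|\phi\|_2/\phi(0)$.

Steps 2 and 3 bound $\|u\|_2$ by a constant $\mu^*$ depending only on $N$, $q$ and
$V$.
\end{proof}

\end{document}
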